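\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathfrak U}
\newcommand{\ds}{/\!/}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\title{The wonderful renormalization group beyond logarithmic divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Ber} Berghoff computed how a wonderfully renormalized Feynman distribution depends on its renormalization points. His formula holds in a single chart of a wonderful model, for massless and at most logarithmic graphs in flat space. We prove a global formula for every degree of divergence, every building set and every product of kernels with conormal bounds along a clean arrangement of submanifolds. The arrangement need not be linear or come from a graph, and the kernels need not have asymptotic expansions. The formula is a sum over nested sets, and its coefficients are moments of renormalized contractions. We also prove a converse: for nonvanishing kernels, every renormalization that respects locality and power counting is reached by changing the cutoff functions alone.
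\end{abstract}
\maketitle

\section{Introduction}

The amplitudes of perturbative quantum field theory are products of propagators. In position space each factor is singular along a diagonal, and the product is in general not integrable where several diagonals meet. Since the work of Epstein and Glaser \cite{EG}, renormalization is understood as the extension of this product to a distribution, subject to a locality condition. The extension is not unique, and the renormalization group describes how the different choices are related.

Bergbauer, Brunetti and Kreimer \cite{BBK} proposed to carry out the extension on the wonderful models of De Concini and Procesi \cite{DP}, where the subtractions are indexed by nested sets. Berghoff developed this approach and studied its renormalization group. His main result \cite[Theorem 5.3]{Ber} expresses a change of cutoff functions from $\nu$ to $\nu'$ as a sum of renormalized contracted graphs. The coefficients are products of $\nu$-renormalized amplitudes evaluated at the new cutoffs. The theorem assumes that the graph is massless and at most logarithmic and that spacetime is flat. It is also confined to one chart. This last restriction cannot be lifted by gluing, because the operators of different charts disagree on overlaps (Section \ref{charts}).

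This article removes all of these restrictions. We consider a finite family of cleanly intersecting submanifolds $S_e$, $e\in G$, of a manifold $X$, and a product $v_G=\prod_e K_e$ in which $K_e$ has a singularity of arbitrary finite order along $S_e$. To a building set and a system of renormalization points $\nu$ we attach a global extension $R_\nu[G]$ of $v_G$. We also define renormalized contractions $R_\nu[g/h;Z]$, in which the kernels belonging to $h\subseteq g$ are replaced by counterterms $Z$. The main result, Theorem \ref{main}, is
\[
 R_{\nu'}[G]=\sum_{\m N\text{ nested}}(-1)^{|\m N|}\,R_\nu\big[G/{\textstyle\bigcup}\m N;c^{\m N}\big],
 \qquad c^{\m N}_\gamma=P'_\gamma R_\nu\big[\gamma\ds\m N;c^{\m N}\big].
\]
Here $P'_\gamma$ takes moments against the new cutoff, up to the degree of divergence of $\gamma$. Every term is finite by itself. For at most logarithmic graphs the coefficients reduce to products of Berghoff's form (Corollary \ref{graphs}). Theorem \ref{converse} shows that, for nonvanishing kernels, the formula accounts for the whole renormalization ambiguity. Its infinitesimal form is a renormalization group equation, a topic left for future work in \cite{Ber}.

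For the diagonals of a graph much is known outside the wonderful framework. Popineau and Stora \cite{PS} proved that two Epstein--Glaser schemes differ by a recursively determined finite renormalization; see \cite{HW} for curved spacetimes and \cite{Nik,NST} for formulations in terms of amplitudes. A forest formula in position space is given in \cite{DFKR}. Hairer \cite{Hai} proved that BPHZ renormalization is continuous in the kernels, for graphs of any degree of divergence with translation invariant kernels on $\R^d$. On Riemannian manifolds, graphs were renormalized by Dang \cite{Dan1} and by Dang and Zhang \cite{DZ}. Recently Epstein, Hofmann and Prinz \cite{EHP} constructed a Birkhoff decomposition for graphs whose propagators are classical pseudodifferential kernels. Thus, for graphs, we claim neither the existence of a local renormalization nor the mere existence of a finite renormalization between two schemes. What is new, to our knowledge, is the closed global formula in all degrees, its converse, and the validity of the whole theory, including the convergence of the forest formula, for arbitrary clean arrangements.

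Several tools are borrowed. The induction over strata and the subtraction of a Taylor polynomial times a cutoff go back to \cite{EG}. Controlling scaling and wave front sets together is the method of Brunetti and Fredenhagen \cite{BF}, and Section \ref{distr} adapts Dang's version of it \cite{Dan2} to bounded families. Contraction relative to a nested set is taken from \cite{BBK,Ber}.

The text is arranged in five further sections. Section \ref{distr} treats extension across one submanifold, and Section \ref{arr} introduces arrangements and their combinatorics. The renormalization operators are constructed in Section \ref{ren}. Section \ref{rg} contains the main theorem and its converse. In the last section we return to Feynman graphs.

\section{Distributions}\label{distr}

This section provides the analytic tools. Distributions on a manifold $X$ are complex generalized functions. In a chart we pair them with test functions by means of Lebesgue measure and write $\pair u\varphi$.

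\subsection{Bounded families}

The wave front set $\WF(\U)$ of a bounded set $\U$ of distributions is defined like that of a single distribution, except that the cutoff, the cone and the decay constants must be the same for all $u\in\U$. It is the smallest closed cone $\Gamma$ such that $\U$ is bounded in $\m D'_\Gamma$. We use the following uniform versions of the standard theorems; see \cite[Chapter 8]{Hor} and \cite{BDH}.

\begin{itemize}
\item[(W1)] Let $C$ be compact and $V$ a closed cone with $(C\times V)\cap\WF(\U)=\emptyset$. Then $\pair u{be^{-ix\cdot\xi}}$ decays rapidly for $\xi\in V$, uniformly for $u\in\U$ and for $b$ in a bounded set of test functions supported in $C$.
\item[(W2)] Let $\tau_t$, $t\in[0,1]$, be a smooth family of maps with $\tau_t(q)=p$, such that no $d\tau_t(q)^*$ annihilates an element of $\WF_p(\U)$. Then the pullbacks $\tau_t^*u$ are defined and bounded near $q$. Their wave front set at $q$ lies in $\bigcup_t d\tau_t(q)^*\WF_p(\U)$.
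\item[(W3)] Let $\WF_p(\U_i)\subseteq V_i$ for linearly independent subspaces $V_i\subseteq T_p^*X$. Then the products $u_1\cdots u_r$ are defined and bounded near $p$, with wave front set at $p$ in $\bigoplus V_i$. Multiplication by a bounded set of smooth functions does not enlarge the wave front set.
\item[(W4)] Suppose that the supports lie in a fixed set on which $(y,z)\mapsto z$ is proper, and that $\WF(\U)$ contains no covector of the form $\zeta\cdot dz$. Then the integrals $\int u\,dy$ form a bounded set of smooth functions of $z$.
\end{itemize}

Let $S\subseteq X$ be a closed submanifold of codimension $m$. An \emph{adapted chart} at $p\in S$ consists of coordinates $(y,z)$ centered at $p$ with $S=\{y=0\}$. The dual coordinates are $(\eta,\zeta)$. Given $a\in\R$, put
\[
 u_\lambda(y,z)=\lambda^a u(\lambda y,z),\qquad \U^a=\{u_\lambda\mid u\in\U,\ 0<\lambda\le1\}.
\]

\begin{defn}
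The set $\U$ is \emph{$a$-tame along $S$} if every $p\in S$ has an adapted chart in which $\U^a$ is bounded near $p$ and $\WF_p(\U^a)\subseteq N_p^*S=\{\zeta=0\}$.

A \emph{layer} of order at most $k$ on $S$ is a distribution supported on $S$ that is locally of the form $\sum_{|\alpha|\le k}b_\alpha(z)\partial^\alpha\delta(y)$ with smooth $b_\alpha$. These layers form a Fr\'echet space $\m L^k(S)$, which is zero for $k<0$.
\end{defn}

Tameness is preserved by sums, by multiplication with smooth functions and by increasing $a$.

\begin{lem}\label{tame}
\begin{enumerate}
\item Let $\U$ be $a$-tame along $S'$, and let $S\subseteq S'$. In every chart adapted to $S$ at $p$, the set $\U^a$ is bounded near $p$ and $\WF_p(\U^a)\subseteq N^*_pS'$. In particular, tameness is independent of the chart and passes from $S'$ to $S$.
\item Let $\U_i$ be $a_i$-tame along $S_i$, where the $S_i$ meet transversally in $S$. Then the products $u_1\cdots u_r$ form a $(\sum a_i)$-tame set along $S$.
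\item Let $k=\lfloor a-m\rfloor$. Bounded subsets of $\m L^k(S)$ are $a$-tame along $S$. Conversely, a distribution that is supported on $S$ and $a$-tame along $S$ lies in $\m L^k(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $(s,w)$ be a chart adapted to $S'$ as in the definition. Since $s(0,z)=0$, the maps
\[
 \tau_\lambda(y,z)=\big(\lambda^{-1}s(\lambda y,z),\,w(\lambda y,z)\big)
\]
form a smooth family for $\lambda\in[0,1]$. The rescaling of $u$ in the chart $(y,z)$ is the pullback under $\tau_\lambda$ of its rescaling in the chart $(s,w)$. At the origin, the differential of the first component of $\tau_\lambda$ equals $ds(p)$ for all $\lambda$. Now apply (W2).

2. Apply (W3) to the rescaled families, using part 1.

3. The first claim follows from $(\partial^\alpha\delta)_\lambda=\lambda^{a-m-|\alpha|}\partial^\alpha\delta$. A distribution supported on $S$ is locally a finite sum $\sum b_\alpha(z)\partial^\alpha\delta(y)$ with distributions $b_\alpha$ \cite[Theorem 2.3.5]{Hor}. Boundedness of its rescalings forces $b_\alpha=0$ for $|\alpha|>a-m$. Each $b_\alpha$ is a multiple of $\int y^\alpha u\,dy$, hence smooth by (W4).
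\end{proof}

\subsection{Extension across a submanifold}

\begin{defn}
A \emph{renormalization point} of order $k\ge-1$ at $S$ consists of a tubular neighborhood $\pi:O\to S$ and a function $\nu\in C^\infty(O)$. Here $O$ is identified with an open neighborhood of the zero section in the normal bundle. We require that $\pi$ is proper on the support of $\nu$ and that $\nu=1+O(|y|^{k+1})$ along $S$.
\end{defn}

Use linear fibre coordinates $y$ and coordinates $z$ pulled back from $S$. Nonzero covectors $\zeta\cdot dz$ are called \emph{horizontal}. If $\WF(u)$ contains no horizontal covector, we set
\begin{equation}\label{P}
 P_\nu u=\sum_{|\alpha|\le k}\Big(\int u\,\nu\,y^\alpha\,dy\Big)\,\delta^{[\alpha]}(y),
 \qquad \delta^{[\alpha]}=\frac{(-\partial)^\alpha\delta}{\alpha!}.
\end{equation}
Let $j\varphi$ denote the Taylor polynomial of $\varphi$ in $y$ of degree $k$, with $j=0$ if $k=-1$. On each fibre $P_\nu$ is the transpose of $\varphi\mapsto\nu j\varphi$, so it is independent of the coordinates. By (W4) it takes values in $\m L^k(S)$. It is the identity on this space, because $j(\nu j\varphi)=j\varphi$.

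The next statement is a normalized form, uniform over families, of the extension theorems in \cite{BF,Dan2}. The continuous partition of unity in its proof is the device used in \cite{Dan2}.

\begin{prop}\label{ext}
Let $m\ge1$ and $\omega=a-m\notin\mathbb Z$. Fix a renormalization point of order $k=\max(\lfloor\omega\rfloor,-1)$. Let $\U$ be a bounded set of distributions on $X\setminus S$ whose wave front set contains no horizontal covector. Assume:
\begin{itemize}
\item[$(*)$] For every adapted chart at $p\in S$ and every $\kappa>0$ there is a neighborhood $\Omega$ of $p$ such that $\U^a$ is bounded on $\Omega\setminus S$, with wave front set in $\{|\zeta|\le\kappa|\eta|\}$.
\end{itemize}
Then every $u\in\U$ has exactly one extension $\bar u$ to $X$ that is $a$-tame along $S$ and satisfies $P_\nu\bar u=0$. The set of these extensions is $a$-tame along $S$.
\end{prop}

\begin{proof}
By Lemma \ref{tame}, two such extensions differ by an element of $\m L^k(S)$. The operator $P_\nu$ both fixes and annihilates this element, so it vanishes. The argument is local in $S$. It therefore suffices to construct $\bar u$ over a coordinate patch of $S$, in the coordinates of \eqref{P}.

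Fix $p$ and $\kappa$, and shrink $\Omega$ to a product of balls inside $O$. Choose $\chi(y)$ compactly supported in the first ball and equal to $1$ near $0$. With $\psi=-y\cdot\nabla\chi$ we have $\chi(y)-\chi(y/\eps)=\int_\eps^1\psi(y/t)\,dt/t$. For a smooth function $\Phi$ supported over a compact part of the second ball, this gives
\begin{equation}\label{shell}
 \pair{u_\lambda}{(\chi(y)-\chi(y/\eps))\Phi}
 =\int_\eps^1t^{-\omega}\pair{u_{\lambda t}}{\psi(y)\Phi(ty,z)}\frac{dt}t .
\end{equation}
If $j\Phi=0$, the functions $t^{-k-1}\psi(y)\Phi(ty,z)$ form a bounded set of test functions on $\Omega\setminus S$. Since $k+1>\omega$, the integral converges as $\eps\to0$. Hence
\[
 I(\Phi)=\lim_{\eps\to0}\pair u{(1-\chi(y/\eps))\Phi}
\]
exists for compactly supported $\Phi$ with $j\Phi=0$. Another choice of $\chi$ changes the expression under the limit by $O(\eps^{k+1-\omega})$, so $I$ depends on neither $\chi$ nor $\kappa$. Define
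\[
 \pair{\bar u}\varphi=I(\varphi-\nu j\varphi).
\]
This distribution extends $u$, agrees with $I$ on the kernel of $j$, and annihilates every $\nu j\varphi$. It remains to prove tameness at $p$.

Let $\varphi$ be supported in $\Omega\cap\{\chi=1\}$ and put $\varphi_\alpha=y^\alpha\partial_y^\alpha\varphi(0,z)/\alpha!$. Then $\varphi=\chi(\varphi-j\varphi)+\sum_{|\alpha|\le k}\chi\varphi_\alpha$, and $\pair{\bar u_\lambda}{\chi\varphi_\alpha}=\lambda^{\omega-|\alpha|}\pair{\bar u}{\chi(y/\lambda)\varphi_\alpha}$. Two applications of \eqref{shell} yield
\begin{align*}
 \pair{\bar u_\lambda}\varphi
 ={}&\int_0^1t^{-\omega}\pair{u_{\lambda t}}{\psi(y)(\varphi-j\varphi)(ty,z)}\frac{dt}t\\
 &+\sum_{|\alpha|\le k}\Big(\lambda^{\omega-|\alpha|}\pair{\bar u}{\chi\varphi_\alpha}
 -\int_\lambda^1(\lambda/t)^{\omega-|\alpha|}\pair{u_t}{\psi\varphi_\alpha}\frac{dt}t\Big).
\end{align*}
Because $\bar u$ annihilates $\nu\varphi_\alpha$, we also have
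\begin{equation}\label{moment}
 \pair{\bar u}{\chi\varphi_\alpha}
 =\int_0^1t^{-\omega}\pair{u_t}{\psi(y)((1-\nu)\varphi_\alpha)(ty,z)}\frac{dt}t
 -\pair u{(1-\chi)\nu\varphi_\alpha}.
\end{equation}
Since $|\alpha|<\omega<k+1$, all terms are bounded uniformly in $u$ and $\lambda$.

Now take $\varphi=b\,e^{-i(\eta\cdot y+\zeta\cdot z)}$ with $b$ fixed and $|\zeta|\ge2\kappa|\eta|$. In the two integrals starting at $0$, extract the factor $t^{k+1}$ by Taylor's formula with integral remainder. Each test function under a $t$-integral is then a finite sum of polynomials in $\eta$ times averages of functions
\[
 \tilde b\,e^{-i(\sigma\eta\cdot y+\zeta\cdot z)},\qquad 0\le\sigma\le1,
\]
where $\tilde b$ runs through a bounded set of test functions on $\Omega\setminus S$. The covectors $(\sigma\eta,\zeta)$ stay in the cone $|\zeta|\ge2\kappa|\eta|$. By $(*)$ and (W1), the corresponding pairings decay rapidly in $\zeta$, uniformly in all parameters. Up to a polynomial in $\eta$, the last term of \eqref{moment} does so by (W4). The polynomials are harmless because $|\eta|\le|\zeta|/2\kappa$. Thus the wave front set of $\{\bar u_\lambda\}$ at $p$ lies in $\{|\zeta|\le2\kappa|\eta|\}$. As $\kappa$ was arbitrary, it lies in $N_p^*S$.
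\end{proof}

\section{Arrangements}\label{arr}

We first describe the singular loci and the kernels, and then the poset that organizes them.

\subsection{Geometry}

\begin{defn}
A \emph{clean arrangement} in a connected manifold $X$ is a family $(S_e)_{e\in G}$ of nonempty closed submanifolds of positive codimension, indexed by a finite set $G$, with the following property. For $g\subseteq G$, the set $S_g=\bigcap_{e\in g}S_e$ is either empty or a connected submanifold with $T_pS_g=\bigcap_{e\in g}T_pS_e$ at all of its points. Repetitions among the $S_e$ are allowed.
\end{defn}

This is the smooth analogue of the simple arrangements for which Li \cite{Li} constructs wonderful compactifications. Every finite family of proper linear subspaces is an example.

\begin{defn}
For $a\ge0$, let $\mathscr K^a(S)$ be the Fr\'echet space of functions $K\in C^\infty(X\setminus S)$ that satisfy
\[
 |\partial_y^\alpha\partial_z^\beta K(y,z)|\le C_{\alpha\beta}\,|y|^{-a-|\alpha|}
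\]
for all $\alpha,\beta$, locally uniformly in adapted charts.
\end{defn}

From now on we fix a clean arrangement and kernels $K_e\in\mathscr K^{a_e}(S_e)$. For $g\subseteq G$ the product $v_g=\prod_{e\in g}K_e$ is smooth on $U_g=X\setminus\bigcup_{e\in g}S_e$. If $S_g\ne\emptyset$, we put
\[
 a_g=\sum_{e\in g}a_e,\qquad d_g=\operatorname{codim}S_g,\qquad\omega_g=a_g-d_g,
\]
and call $\omega_g$ the \emph{degree of divergence} of $g$.

\begin{example}
Let $G$ be the edge set of a connected graph without self-loops, with vertex set $V$. Let $X=(\R^d)^V/\R^d$ with $d>2$, and let $S_e$ be the subspace on which the edge vector $y_e$ vanishes. For $K_e=|y_e|^{2-d}$ we get the usual degree $\omega_g=d\,h_1(g)-2|g|$. The graph is \emph{at most logarithmic} if $\omega_g\le0$ for all $g$. The dunce's cap has
\[
 v_G=|x|^{2-d}\,|x+y|^{2-d}\,|y|^{4-2d},\qquad x,y\in\R^d.
\]
Its fish subgraph $g$ has $S_g=\{y=0\}$. We have $\omega_g=\omega_G=0$ for $d=4$, while $\omega_g=2$ and $\omega_G=4$ for $d=6$.
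\end{example}

\subsection{Combinatorics}\label{comb}

A subset $g\subseteq G$ is \emph{saturated} if $S_g\neq\emptyset$ and $g$ contains every $e$ with $S_e\supseteq S_g$. The saturated subsets form a poset $\m G$ that is closed under intersection. Its least element is the empty set $o$. For every $x\in X$ it contains $g_x=\{e\mid x\in S_e\}$.

\begin{defn}
For $\m B\subseteq\m G\setminus\{o\}$ and $g\in\m G$, the maximal elements of $\m B$ contained in $g$ are the \emph{factors} of $g$. They form a set $F(g)$. We call $\m B$ a \emph{building set} if every $g\in\m G$ is the disjoint union of its factors and $d_g=\sum_{\gamma\in F(g)}d_\gamma$.

A subset $\m N\subseteq\m B$, possibly empty, is \emph{nested} if the union of any pairwise incomparable members of $\m N$ is saturated and has exactly these members as its factors.
\end{defn}

These are the notions of \cite{DP,FK}, for building sets that contain all the loci $S_e$.

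\begin{example}
Let $\m B_0\subseteq\m G\setminus\{o\}$ be arbitrary. Call $g=g_1\sqcup g_2$ a splitting if $g_1,g_2\in\m G\setminus\{o\}$, if $d_g=d_{g_1}+d_{g_2}$, and if each member of $\m B_0$ contained in $g$ lies in $g_1$ or $g_2$. The elements of $\m G\setminus\{o\}$ without a splitting form a building set $\m B\supseteq\m B_0$. Indeed, if $\gamma\subseteq g$ meets both parts of a splitting, then $(\gamma\cap g_1)\sqcup(\gamma\cap g_2)$ splits $\gamma$. Hence repeated splitting of $g$ ends with its factors. The choice $\m B_0=\emptyset$ gives the minimal building set.
\end{example}

We fix a building set $\m B$.

\begin{lem}\label{poset}
\begin{enumerate}
\item Let $F(g)=\{\gamma_1,\dots,\gamma_r\}$. The map $h\mapsto(h_i)=(h\cap\gamma_i)$ is a bijection from the saturated subsets of $g$ to the tuples of saturated subsets of the $\gamma_i$. The $S_{h_i}$ meet transversally in $S_h$, and $F(h)=\bigsqcup_iF(h_i)$.
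\item A nested set amounts to the choice of its union $h\in\m G$ and, for each $\gamma\in F(h)$, of a nested set with largest element $\gamma$. The nested sets with largest element $\gamma$ are the sets $\m N\cup\{\gamma\}$ with $\m N$ nested and $\bigcup\m N\subsetneq\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The map is injective because $h=\bigsqcup h_i$. Conversely, let saturated $h_i\subseteq\gamma_i$ be given and put $h=\bigcup h_i$. At $p\in S_g$ we have $N_p^*S_g=\bigoplus N_p^*S_{\gamma_i}$, and therefore $N_p^*S_h=\bigoplus N_p^*S_{h_i}$. So the codimensions add, and the intersection is transversal.

Suppose $S_e\supseteq S_h$. Then $e\in\gamma_i$ for some $i$, and $N_p^*S_e\subseteq N_p^*S_h\cap N_p^*S_{\gamma_i}=N_p^*S_{h_i}$. By cleanness $S_e\cap S_{h_i}$ has the same dimension as the connected manifold $S_{h_i}$. Hence $S_e\supseteq S_{h_i}$ and $e\in h_i$, so $h$ is saturated. Finally, an element of $\m B$ contained in $h$ lies in some $\gamma_i$, and thus in $h_i$.

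2. The maximal elements of a nested set are the factors of its union. Conversely, by part 1, nested sets chosen below the different factors of $h$ have a nested union. The last statement follows from $F(\gamma)=\{\gamma\}$.
\end{proof}

\section{Wonderful renormalization}\label{ren}

We begin by explaining why a global theorem requires a modification of the operators in \cite{Ber}. Then we construct the modified operators and identify them with subtractions along nested sets.

\subsection{The operators in charts}\label{charts}

Consider the dunce's cap for $d=4$ and write $y=r\hat y$, where one component of $\hat y$ equals $1$. In the chart of the nested set $\{g\}$ the pullback of $v_G|dx\,dy|$ is $|r|^{-1}\rho\,|dx\,dr\,d\hat y|$, with $\rho|_{r=0}=|x|^{-4}|\hat y|^{-4}$. The operator of \cite[Definition 4.6]{Ber} subtracts at $r=0$ with a cutoff $\nu(r,\hat y)$. In the chart of $\{g,G\}$ the marked coordinates are $x_1$ and $r/x_1$, so the cutoff has the form $\tilde\nu(r/x_1,\hat y)$.

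On a test function $\varphi$ supported in $\{x_1\neq0\}$ only the subtraction for $g$ acts. The two results differ by
\[
 \int(\rho\varphi)|_{r=0}\,\big(2\log|x_1|+C(\hat y)\big)\,dx\,d\hat y,
 \qquad C(\hat y)=\int(\tilde\nu-\nu)(r,\hat y)\,\frac{dr}{|r|}.
\]
No choice of cutoffs makes this vanish for all $\varphi$. Thus these operators do not patch to a density, contrary to \cite[Proposition 4.8]{Ber}. The identities within a single chart are unaffected. The logarithm arises because the second cutoff measures $y$ relative to $x$. We avoid it by placing all cutoffs on $X$ itself.

\subsection{Global operators}

For every $\gamma\in\m B$ choose a renormalization point $(\pi_\gamma:O_\gamma\to S_\gamma,\ \nu_\gamma)$ of order $k_\gamma=\max(\lfloor\omega_\gamma\rfloor,-1)$. We require $\pi_\gamma$ to be a submersion on $S_f\cap O_\gamma$ for all $f\subseteq\gamma$. This holds at the points of $S_\gamma$, hence on a small enough $O_\gamma$. It means that $N^*S_f$ contains no horizontal covector. We write $\nu$ for the whole system, $P_\gamma$ for the operator \eqref{P}, and
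\[
 \m L_\gamma=\m L^{k_\gamma}(S_\gamma),\qquad \m L=\prod_{\gamma\in\m B}\m L_\gamma .
\]
Both $P_\gamma$ and $\m L_\gamma$ vanish if $\omega_\gamma<0$.

\begin{defn}
A family $(W_g)_{g\in\m G}$ of distributions on $X$ is \emph{local} if
\begin{itemize}
\item[(L)] $W_g=W_f\,v_{g\setminus f}$ on $U_{g\setminus f}$ for all $f\subseteq g$ in $\m G$,
\item[(T)] $W_g$ is $a$-tame along $S_g$ for every $a>a_g$.
\end{itemize}
It is a \emph{local renormalization} if in addition
\begin{itemize}
\item[(M)] $W_g=\prod_{\gamma\in F(g)}W_\gamma$ for all $g$; in particular $W_o=1$.
\end{itemize}
\end{defn}

Conditions (L) and (M) express the locality principle of Epstein and Glaser, and (T) expresses power counting. In a local renormalization $W_g$ extends $v_g$.

Three observations apply to all local families. First, (L) and (T) give
\begin{equation}\label{wf}
 \WF_x(W_g)\subseteq N_x^*S_{g\cap g_x}\qquad\text{for all }x\in X.
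\end{equation}
Hence $P_\gamma W_\gamma$ is defined, and products over $F(g)$ exist by Lemma \ref{poset} and (W3). Second, $W_fv_{g\setminus f}$ and $W_{f'}v_{g\setminus f'}$ agree on $U_{g\setminus f}\cap U_{g\setminus f'}$, where both equal $W_{f\cap f'}v_{g\setminus(f\cap f')}$. This uses (L) only for $f$ and $f'$. In particular, (L) defines a distribution $W_G$ on $X$ even if $G\notin\m G$. Third, we have the following uniqueness statement.

\begin{lem}\label{unique}
Let $W$ be a local family and $\gamma\in\m B$. Then $W_\gamma$ is determined by $P_\gamma W_\gamma$ and the $W_f$ with $f\subsetneq\gamma$.
\end{lem}

\begin{proof}
The sets $U_{\gamma\setminus f}$ with $f\subsetneq\gamma$ cover $X\setminus S_\gamma$. So the difference of two candidates is supported on $S_\gamma$. By (T) and Lemma \ref{tame} it lies in $\m L_\gamma$, where $P_\gamma$ is the identity.
\end{proof}

\begin{thm}\label{exist}
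Let $Z\in\m L$. There is a unique collection of local families $(R_\nu[g/h;Z])_{g\in\m G}$, one for each $h\in\m G$, such that
\begin{itemize}
\item[(R1)] $R_\nu[g/h;Z]=0$ unless $h\subseteq g$,
\item[(R2)] $R_\nu[g/h;Z]=\prod_{\gamma\in F(g)}R_\nu[\gamma/(h\cap\gamma);Z]$ for $h\subseteq g$,
\item[(R3)] $R_\nu[\gamma/\gamma;Z]=Z_\gamma$ and $P_\gamma R_\nu[\gamma/h;Z]=0$ for $\gamma\in\m B$ and $h\subsetneq\gamma$.
\end{itemize}
The distribution $R_\nu[g/h;Z]$ is a multilinear function of the $K_e$ with $e\in g\setminus h$ and the $Z_\gamma$ with $\gamma\in F(h)$. For small $\eps>0$ it is continuous for the topologies of $\mathscr K^{a_e+\eps}(S_e)$ and $\m L_\gamma$, and \eqref{wf} holds uniformly on bounded sets of these arguments.
\end{thm}

We write $R_\nu[g]$ for $R_\nu[g/o;Z]$. This family does not involve $Z$ and is a local renormalization. In $R_\nu[g/h;Z]$ we need only specify the components of $Z$ indexed by $F(h)$.

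\begin{proof}
Uniqueness follows by induction on $g$ from (R2) and Lemma \ref{unique}.

For existence, replace every $a_e$ by $a_e+\eps$. Here $\eps>0$ is so small that the $k_\gamma$ are unchanged and no $\omega_\gamma$ is an integer. Let the kernels and $Z$ run through bounded sets, and drop $\nu$ and $Z$ from the notation. By induction on $g$ we construct $R[g/h]$ satisfying (L) and (R1)--(R3), so that the resulting set of distributions is $a_g$-tame along $S_g$. Together with (L), this gives boundedness on $X$ and the uniform version of \eqref{wf}. By (R1) only the case $h\subseteq g$ needs attention. We start with $R[o/o]=1$.

\emph{Case 1: $g\notin\m B$.} Define $R[g/h]$ by (R2). Tameness follows from Lemma \ref{tame}(2). For $f\subsetneq g$, property (L) of the factors gives
\[
 R[g/h]=v_{g\setminus f}\prod_{\gamma\in F(g)}R[(f\cap\gamma)/(h\cap\gamma)]\quad\text{on }U_{g\setminus f}.
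\]
If $h\subseteq f$, the product equals $R[f/h]$ by (R2) and Lemma \ref{poset}. Otherwise both vanish. This proves (L).

\emph{Case 2: $g=h\in\m B$.} Put $R[g/g]=Z_g$. Tameness follows from Lemma \ref{tame}(3). For $f\subsetneq g$ both sides of (L) vanish.

\emph{Case 3: $g\in\m B$ and $h\subsetneq g$.} The distributions $R[f/h]\,v_{g\setminus f}$ with $f\subsetneq g$ patch to a distribution $u$ on $X\setminus S_g$. These $u$ form a bounded set with wave front set in $\bigcup_{f\subsetneq g}N^*S_f$, which contains no horizontal covector. Once $(*)$ is verified with $a=a_g$, Proposition \ref{ext} provides $R[g/h]=\bar u$ with all required properties.

Fix a chart $(y,z)$ adapted to $S_g$ at $p$, and $\kappa>0$. We apply the induction hypothesis and Lemma \ref{tame}(1), and use that wave front sets are closed. This gives a product of balls $\Omega$ on which each family
\begin{equation}\label{lower}
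 \lambda^{a_f}R[f/h](\lambda y,z),\qquad f\subsetneq g,
\end{equation}
is bounded with wave front set in $\{|\zeta|\le\kappa|\eta|\}$. Shrink $\Omega$ so that, for every $e\in g$, it lies in a chart $(s_e,w_e)$ adapted to $S_e$. The map
\[
 \tilde s_e(\lambda,y,z)=\lambda^{-1}s_e(\lambda y,z)
\]
is smooth on $[0,1]\times\Omega$.

Let $q=(\lambda_0,y_0,z_0)\in[0,1]\times\Omega$ with $y_0\neq0$, and put $f=\{e\in g\mid\tilde s_e(q)=0\}$. If $\lambda_0>0$, then $f=g\cap g_x$ for the point $x=(\lambda_0y_0,z_0)\notin S_g$. If $\lambda_0=0$, then $f$ consists of those $e\in g$ for which the vector $(y_0,0)$ at $(0,z_0)$ is tangent to $S_e$. By cleanness this vector is tangent to $S_f$, but it is not tangent to $S_g$. In both cases $f$ is saturated and $f\subsetneq g$.

Near $q$, the $\tilde s_e$ with $e\in g\setminus f$ stay away from zero. There, for $\lambda>0$, the distribution $u_\lambda$ is the product of \eqref{lower} with
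\[
 \prod_{e\in g\setminus f}\lambda^{a_e}K_e\big(\lambda\tilde s_e(\lambda,y,z),\,w_e(\lambda y,z)\big),
\]
where $K_e$ is written in the chart $(s_e,w_e)$. By the definition of $\mathscr K^{a_e}(S_e)$, this function and all its derivatives in $(y,z)$ are uniformly bounded. Now (W3) gives the bounds of $(*)$ near $(y_0,z_0)$ for $\lambda$ near $\lambda_0$. Compactness of $[0,1]$ gives them for all $\lambda$. This proves $(*)$ and completes the induction.

By the uniqueness in Proposition \ref{ext}, each extension is linear in $u$ and does not change when $\eps$ is decreased. This gives multilinearity, and (T) for the original exponents. Finally, a multilinear map on Fr\'echet spaces that is bounded on bounded sets is continuous.
\end{proof}

\subsection{Subtraction along nested sets}

The next statement is a version of Zimmermann's forest formula \cite{Zim}. It extends the convergence theorem of \cite{Hai} to clean arrangements.

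\begin{cor}\label{forest}
Suppose that all $K_e$ are smooth on $X$. For $\m N$ nested and $\gamma\in\m N$, define recursively
\[
 t^{\m N}_\gamma=P_\gamma\Big(v_{\gamma\setminus h}\prod_{\gamma'\in F(h)}t^{\m N}_{\gamma'}\Big),
\]
where $h$ is the union of the members of $\m N$ strictly contained in $\gamma$. Then
\[
 R_\nu[G]=\sum_{\m N\text{ nested}}(-1)^{|\m N|}\,v_{G\setminus\bigcup\m N}\prod_{\gamma\in F(\bigcup\m N)}t_\gamma^{\m N}.
\]
For general kernels, let $K_e^n$ be smooth functions that are bounded in $\mathscr K^{a_e}(S_e)$ and converge to $K_e$ in $C^\infty(X\setminus S_e)$. Then the sums formed with the $K_e^n$ converge to $R_\nu[G]$.
\end{cor}

\begin{proof}
Define $C_h=\prod_{\gamma\in F(h)}C_\gamma$ for $h\in\m G$, and $C_\gamma=-P_\gamma\sum_{h\subsetneq\gamma}C_hv_{\gamma\setminus h}$ for $\gamma\in\m B$. Put $W_g=\sum_{h\subseteq g}C_hv_{g\setminus h}$. Since $C_h$ is a layer on $S_h$, this family satisfies (L). It satisfies (T) by Lemma \ref{tame} and $a_h\le a_g$, and (M) by Lemma \ref{poset}. Moreover $P_\gamma W_\gamma=0$. By Lemma \ref{unique} and induction, $W_g=R_\nu[g]$. Expanding the recursion by Lemma \ref{poset}(2) gives the formula.

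The assumptions on $K_e^n$ imply convergence in $\mathscr K^{a_e+\eps}(S_e)$ for every $\eps>0$. So the last claim follows from Theorem \ref{exist}.
\end{proof}

\begin{rem}
The condition on tangent spaces cannot be dropped. In $\R^2$ take the kernels $|y|^{-3/4}$ and $|y-x^2|^{-3/4}$. All degrees of divergence of nonempty subsets are negative, so nothing is subtracted. But integrating the product over $0<y<x^2$ gives a positive multiple of $|x|^{-1}$, and the regularized products diverge.
\end{rem}

\section{Renormalization group}\label{rg}

Let $\nu$ and $\nu'$ be two systems of renormalization points, with operators $P_\gamma$ and $P'_\gamma$. They may differ in their tubular neighborhoods as well as in their cutoffs. A small graph shows what to expect.

\begin{example}
Take the dunce's cap for $d=4$, with cutoffs $\nu_g(y)$, $\nu_G(x,y)$ and their primed versions. For the fish, $R_{\nu'}[g]=R_\nu[g]-c_g\delta(y)$ with $c_g=\pair{R_\nu[g]}{\nu_g'}$. By locality and power counting,
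\[
 R_{\nu'}[G]=R_\nu[G]-c_g\,R_\nu[G/g;\delta]+b\,\delta(x)\delta(y)
\]
for some constant $b$. The left side annihilates $\nu'_G$, and therefore
\[
 b=-\pair{R_\nu[G]}{\nu_G'}+c_g\,\pair{R_\nu[G/g;\delta]}{\nu_G'}.
\]
The three corrections belong to the nested sets $\{g\}$, $\{G\}$ and $\{g,G\}$.
\end{example}

For the general case we first classify all local renormalizations.

\begin{prop}\label{class}
The formula
\[
 W_g=\sum_{h\in\m G,\ h\subseteq g}R_\nu[g/h;Z]
\]
defines a bijection from $\m L$ onto the set of local renormalizations. Its inverse is given by $Z_\gamma=P_\gamma W_\gamma$.
\end{prop}

\begin{proof}
A sum of local families is local. By (R2) and Lemma \ref{poset}(1),
\[
 W_g=\prod_{\gamma\in F(g)}\ \sum_{h\subseteq\gamma}R_\nu[\gamma/h;Z]=\prod_{\gamma\in F(g)}W_\gamma,
\]
which is (M). By (R3), $P_\gamma W_\gamma=Z_\gamma$. On the other hand, (M) and Lemma \ref{unique} show inductively that a local renormalization is determined by the layers $P_\gamma W_\gamma$.
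\end{proof}

For a nested set $\m N$ and $\gamma\in\m N$, the symbol $\gamma\ds\m N$ stands for $\gamma/h$, where $h$ is the union of the members of $\m N$ strictly contained in $\gamma$. The factors of $h$ are the maximal ones among these members. We can therefore define, starting from the minimal elements of $\m N$,
\begin{equation}\label{coef}
 c^{\m N}_\gamma=P'_\gamma\,R_\nu[\gamma\ds\m N;c^{\m N}]\in\m L_\gamma .
\end{equation}

\begin{thm}\label{main}
For every clean arrangement, all kernels $K_e\in\mathscr K^{a_e}(S_e)$, every building set and any two systems of renormalization points, the identity
\begin{equation}\label{formula}
 R_{\nu'}[G]-R_\nu[G]=\sum_{\emptyset\neq\m N\text{ nested}}(-1)^{|\m N|}\,R_\nu\big[G/{\textstyle\bigcup}\m N;c^{\m N}\big]
\end{equation}
holds on all of $X$. Only nested sets with $\omega_\gamma\ge0$ for all $\gamma\in\m N$ contribute. Collecting terms with the same union gives $R_{\nu'}[G]=\sum_{h\in\m G}R_\nu[G/h;Z]$, where
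\begin{equation}\label{Z}
 Z_\gamma=P_\gamma R_{\nu'}[\gamma]=\sum_{\max\m N=\{\gamma\}}(-1)^{|\m N|}c_\gamma^{\m N}.
\end{equation}
\end{thm}

\begin{proof}
The family $R_{\nu'}[g]$ is a local renormalization, and this notion does not refer to renormalization points. Put $Z_\gamma=P_\gamma R_{\nu'}[\gamma]$. Proposition \ref{class} gives
\begin{equation}\label{sum}
 R_{\nu'}[g]=\sum_{h\subseteq g}R_\nu[g/h;Z]
\end{equation}
for all $g\in\m G$, and by (L) also for $g=G$.

Take $g=\gamma\in\m B$ and apply $P'_\gamma$. The left side vanishes by (R3) for $\nu'$. The term $h=\gamma$ is $Z_\gamma$, which $P'_\gamma$ fixes. Hence
\begin{equation}\label{rec}
 Z_\gamma=-\sum_{h\subsetneq\gamma}P'_\gamma R_\nu[\gamma/h;Z].
\end{equation}
We deduce the second equality in \eqref{Z} by induction on $\gamma$. Suppose it holds for all factors of some $h\in\m G$. A coefficient $c^{\m N}_{\gamma'}$ depends only on the members of $\m N$ contained in $\gamma'$. Multilinearity and Lemma \ref{poset}(2) therefore give, for every $g$,
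\begin{equation}\label{expand}
 R_\nu[g/h;Z]=\sum_{\bigcup\m N=h}(-1)^{|\m N|}R_\nu[g/h;c^{\m N}].
\end{equation}
Insert this in \eqref{rec}. By \eqref{coef}, a nested set $\m N$ with $\bigcup\m N\subsetneq\gamma$ contributes $(-1)^{|\m N|+1}c_\gamma^{\m N\cup\{\gamma\}}$. By Lemma \ref{poset}(2) this is \eqref{Z} for $\gamma$. Thus \eqref{expand} holds for all $h$, and inserting it in \eqref{sum} for $g=G$ proves \eqref{formula}.

If $\omega_\gamma<0$ for some $\gamma\in\m N$, then $c^{\m N}_\gamma=0$. By multilinearity all coefficients above $\gamma$ vanish, and so does the term of $\m N$.
\end{proof}

A single cutoff $\nu_\gamma$ has to control all the moments in \eqref{P}. The next theorem shows that it has enough freedom to do so.

\begin{thm}\label{converse}
Suppose that, for every $\gamma\in\m B$ with $\omega_\gamma\geq0$, each fibre of $\pi_\gamma$ contains a point of $U_\gamma$ at which $v_\gamma\neq0$. Then every local renormalization equals $(R_{\nu'}[g])_{g\in\m G}$ for a system $\nu'$ with the same tubular neighborhoods as $\nu$.
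\end{thm}

The hypothesis holds whenever the kernels have no zeros. Indeed, each $S_e$ with $e\in\gamma$ is transversal to the fibres, so it meets them in positive codimension.

\begin{proof}
Let $W$ be a local renormalization. By Proposition \ref{class} for $\nu'$, it suffices to achieve $P'_\gamma W_\gamma=0$ for every $\gamma$ with $\omega_\gamma\ge0$. We look for $\nu'_\gamma=\nu_\gamma+\mu$, where the support of $\mu$ lies in $U_\gamma\cap O_\gamma$ and is proper over $S_\gamma$. On that set $W_\gamma=v_\gamma$, so the condition reads
\begin{equation}\label{solve}
 \int v_\gamma\,\mu\,y^\alpha\,dy=-\int W_\gamma\,\nu_\gamma\,y^\alpha\,dy,\qquad|\alpha|\le k_\gamma .
\end{equation}
The right side is smooth in $z$.

Given $z_0\in S_\gamma$, choose a test function $b\ge0$ on $U_\gamma\cap O_\gamma$ such that $bv_\gamma$ does not vanish identically on the fibre over $z_0$. The Gram matrix with entries $\int b\,|v_\gamma|^2y^{\alpha+\beta}dy$, where $|\alpha|,|\beta|\le k_\gamma$, is smooth and positive definite near $z_0$. Hence \eqref{solve} has a solution of the form
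\[
 \mu=b\,\overline{v_\gamma}\sum_{|\beta|\le k_\gamma}\mu_\beta(z)\,y^\beta
\]
over a neighborhood of $z_0$. The map $\mu\mapsto P_{\nu_\gamma+\mu}W_\gamma$ is affine over $C^\infty(S_\gamma)$. A locally finite partition of unity on $S_\gamma$ therefore patches the local solutions.
\end{proof}

\begin{rem}
If $\m B\subseteq\m B'$ are building sets, then (M) for $\m B$ implies (M) for $\m B'$. By Proposition \ref{class}, passing from one building set to a larger one is thus also a finite renormalization.
\end{rem}

We finish with the renormalization group equation.

\begin{cor}
Let $\nu^t$ be a smooth path of cutoffs on fixed tubular neighborhoods, with supports in fixed sets that are proper over the $S_\gamma$. Let $\dot P^t_\gamma$ be given by \eqref{P} with $\partial_t\nu^t_\gamma$ in place of $\nu$. Then
\[
 \frac d{dt}R_{\nu^t}[G]=-\sum_{\gamma\in\m B}R_{\nu^t}[G/\gamma;b^t],\qquad b^t_\gamma=\dot P^t_\gamma R_{\nu^t}[\gamma].
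\]
\end{cor}

\begin{proof}
It suffices to treat $t=0$. Apply Theorem \ref{main} to $\nu=\nu^0$ and $\nu'=\nu^t$. By (R3) we may replace $P'_\gamma$ in \eqref{rec} by $P^t_\gamma-P^0_\gamma$. Induction, the uniform bounds of Theorem \ref{exist} and (W4) then give $Z_\gamma=O(t)$ in $\m L_\gamma$. Consequently the terms with $h\ne o$ in \eqref{rec} are $O(t^2)$, and $Z_\gamma=-t\,b_\gamma^0+O(t^2)$. In \eqref{sum}, every $h$ with at least two factors contributes $O(t^2)$.
\end{proof}

\section{Back to Feynman graphs}

We now specialize the main theorem, compare it with the formula of \cite{Ber}, and describe some further models to which it applies.

\subsection{Graphs in flat space}

Let $G$ be a graph as in Section \ref{arr}, and let $K_e$ be any function of the edge vector in $\mathscr K^{a_e}(S_e)$. This includes massive propagators and their derivatives. As coordinates $y_\gamma$ on $X/S_\gamma$ take the edge vectors of a spanning forest of $\gamma$. Let the projections onto $S_\gamma$ be linear, and let $\nu_\gamma,\nu'_\gamma$ be compactly supported functions of $y_\gamma$.

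If $Z$ has constant coefficients, translations along $S_g$ preserve all data that determine $R_\nu[g/h;Z]$. By uniqueness it is a distribution on $X/S_g$, and the pairings below are taken on this quotient.

\begin{cor}\label{graphs}
For every graph and all degrees of divergence,
\[
 R_{\nu'}[G]=\sum_{\m N,\,\alpha}(-1)^{|\m N|}\prod_{\gamma\in\m N}\pair{R_\nu[\gamma\ds\m N;\delta^{[\alpha]}]}{y_\gamma^{\alpha_\gamma}\nu'_\gamma}\;R_\nu\big[G/{\textstyle\bigcup}\m N;\delta^{[\alpha]}\big].
\]
The sum is over nested sets $\m N$ and tuples of multi-indices $\alpha=(\alpha_\gamma)_{\gamma\in\m N}$ with $|\alpha_\gamma|\le\omega_\gamma$, and $\delta^{[\alpha]}$ has components $\delta^{[\alpha_\gamma]}(y_\gamma)$.

Suppose that $G$ is at most logarithmic. If all factors of $h\subseteq g$ are divergent, then $R_\nu[g/h;\delta]=R_\nu[v_{g/h}]\,\delta(y_h)$, where $R_\nu[v_{g/h}]$ is a distribution on $S_h$ that extends the amplitude of the contracted graph. For every test function $\varphi$ on $X$,
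\[
 \pair{R_{\nu'}[G]-R_\nu[G]}\varphi=\sum_{\m N\neq\emptyset}(-1)^{|\m N|}\prod_{\gamma\in\m N}\pair{R_\nu[v_{\gamma\ds\m N}]}{\nu'_\gamma}\;\pair{R_\nu[v_{G/\bigcup\m N}]}{\varphi}.
\]
Here $\m N$ runs through the nested sets of divergent subgraphs, and each test function is restricted to the subspace on which the contracted amplitude lives.
\end{cor}

\begin{proof}
The first formula follows by inserting \eqref{P} into \eqref{coef} and \eqref{formula} and using multilinearity. In the logarithmic case only $\alpha=0$ occurs.

Let $\ell$ be a linear form vanishing on $S_h$. We show $\ell R_\nu[g/h;\delta]=0$ by induction on $g$. If $g\notin\m B$, use (R2) and write $\ell$ as a sum of forms vanishing on the $S_{h\cap\gamma}$, $\gamma\in F(g)$. If $g\in\m B$, the product is supported on $S_g$ by (L). It is $(a-1)$-tame for all $a>a_g$, so it vanishes by Lemma \ref{tame}(3). Hence $R_\nu[g/h;\delta]$ is $\delta(y_h)$ times a distribution on $S_h$. By (L) with $f=h$, this distribution extends $v_{g\setminus h}|_{S_h}=v_{g/h}$.
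\end{proof}

The second formula is the global form of \cite[Theorem 5.3]{Ber}. The sign $(-1)^{|\m N|}$ is present in \cite[Proposition 5.1]{Ber}, although it is omitted in the statement of that theorem.

Every geometric building set $\m B_0$ of the divergent lattice used there is covered. Enlarge it to $\m B$ as in Section \ref{comb}. In an at most logarithmic massless graph, unions of divergent subgraphs are divergent and saturated \cite{Ber}. So a nonempty divergent subgraph outside $\m B_0$ splits into one of its $\m B_0$-factors and the union of the others. The divergent members of $\m B$ are therefore exactly those of $\m B_0$.

The identity in a chart is also an instance of Theorem \ref{main}. Let $X$ be the coordinate space of the chart. Take the marked coordinate hyperplanes $\{x_\gamma=0\}$, the kernels $|x_\gamma|^{-1}$ and the minimal building set. Then (M) gives the product of one-variable subtractions used in \cite{Ber}, and \eqref{formula} becomes \cite[Proposition 5.1]{Ber} at $s=1$. Berghoff's theorem is obtained from that identity by factorizing the regular part of the amplitude.

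\subsection{Curved spaces and boundaries}

Let $M$ be a connected Riemannian manifold. The diagonals of a graph form a clean arrangement in $M^V$, and kernels of pseudodifferential operators, such as Green's functions, satisfy our bounds. Theorem \ref{main} applies without change. The coefficients \eqref{coef} are now layers whose strength varies along the diagonals.

For a half-space with reflection $\sigma$, the Dirichlet and Neumann propagators are $\triangle(x_i-x_j)\mp\triangle(x_i-\sigma x_j)$, where $\triangle$ is the free propagator. Each vertex also carries the indicator function of the half-space, which is a kernel of order $0$ along a hyperplane. An amplitude is thus a finite sum of products $v_G$ for linear arrangements that do not come from graphs. By (L), the renormalized amplitudes are supported on configurations in the closed half-space. Formula \eqref{formula} then gives the bulk and boundary counterterms of a change of renormalization points together. For a treatment of $\phi^4_4$ theory with half-space truncations by flow equations, see \cite{Bor}.

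We have not considered infrared limits, light cone singularities, or the additional requirement that counterterms depend covariantly on a metric. For the last of these, Proposition \ref{class} describes the space of local renormalizations in which a covariant one has to be sought.

\end{document}
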